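\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Sharp criteria for SDEs with irregular random drift]
{Necessary and sufficient conditions for well-posedness of
stochastic differential equations with irregular random drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

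\subjclass[2020]{60H10, 34A12, 34F05}
\keywords{Random drift, one-sided Lipschitz condition, strong solution,
pathwise uniqueness, non-uniqueness, Yamada--Watanabe condition}

\begin{document}

\begin{abstract}
We consider stochastic differential equations (SDEs)
$$
\d X=b(\omega,t,X)\,\d t+\sigma(\omega,t,X)\,\d W
$$
in $\R^d$, where the drift has a one-sided Lipschitz constant
$K(\omega,t)$, not necessarily integrable in time, and its gradient is
bounded in $L^p$ by $a(\omega,t)$. Fix any $d\ge1$, any $1\le p<\infty$
and any Lipschitz, possibly degenerate, $\sigma$. We prove that all these
equations have a unique strong solution if and only if an explicit scalar
ODE, built from $K$ and $a$, almost surely has only the zero solution. No
moment condition is needed. The criterion ceases to be sufficient for every
weaker modulus of continuity of $\sigma$. In dimension one, with $p>1$, we
give a stronger criterion that covers all Yamada--Watanabe coefficients
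$\sigma$, and show that on a Brownian filtration it is necessary as well.
The results contain the theorem of Holden, Karlsen and Pang on SDEs
motivated by the stochastic Hunter--Saxton equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This paper gives necessary and sufficient conditions for the well-posedness
of SDEs
\begin{equation}\label{eq:sde}
\d X=b(\omega,t,X)\,\d t+\sigma(\omega,t,X)\,\d W,
\qquad X(0)=x_0\in\R^d,\quad t\in[0,T],
\end{equation}
whose drift is random and irregular. Here $W$ is an $m$-dimensional
Brownian motion on a filtered probability space
$(\Omega,\cF,\{\cF_t\},\Px)$ satisfying the usual conditions. A strong
solution is a continuous adapted process satisfying \eqref{eq:sde}. We call
\eqref{eq:sde} \emph{well posed} if there is exactly one, up to
indistinguishability. Unless stated otherwise, all processes are
progressively measurable, $b$ and $\sigma$ are continuous in $x$, and
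inequalities are understood for a.e.~$(\omega,t)$. A process is called
\emph{integrable} if almost all of its paths lie in $L^1(0,T)$; this
involves no expectation.

Our starting point is a theorem of Holden, Karlsen and Pang
\cite[Thm.~1.1]{HKP22}. They take $d=1$ and
$b=u+\frac14\pd_x(\sigma^2)$ with $u$ bounded. They prove well-posedness
when $q=\pd_xu$ belongs to $L^\infty(0,T;L^2(\R))$ with all moments,
$\Ex\norm{q(t)-q(0)}_{L^2}^2\to0$ as $t\downarrow0$, and, for some
$\kappa>1$,
\begin{equation}\label{eq:HKP}
q\le K,\qquad \sup_{0<t<T}\Ex\bigl(t^2\,\Gamma(t)\bigr)^\kappa<\infty,
\qquad\text{where }\Gamma(t):=\exp\int_t^TK(s)\,\d s.
\end{equation}
Both $\sigma$ and $\pd_x(\sigma^2)$ are required to be Lipschitz, with a
constant that has exponential moments, and there are further conditions on
$\pd_x^2(\sigma^2)$.

We keep the two bounds on the drift, one pointwise and one in an integral
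norm, and determine which pairs of bounds guarantee well-posedness. Fix
$1\le p<\infty$ and two processes $K,a$ with values in $(0,\infty)$. Let
$\cB_p(K,a)$ be the class of drifts with
$b(t,\cdot)\in W^{1,1}_{\rm loc}(\R^d)$ such that
\begin{equation}\label{eq:b-loc}
\sup_{\abs x\le N}\abs{b(\cdot,x)}\ \text{ is integrable for every $N$},
\end{equation}
and, for some integrable process $\lambda\ge0$,
\begin{gather}
\bigl(b(t,x)-b(t,x')\bigr)\cdot(x-x')
\le\bigl(K(t)+\lambda(t)\bigr)\abs{x-x'}^2,\label{eq:b-osl}\\
\norm{\bigl(\abs{\nabla b(t)}-\lambda(t)\bigr)_+}_{L^p(\R^d)}\le a(t).
\label{eq:b-sob}
\end{gather}
If $d=1$, we weaken \eqref{eq:b-sob} by writing $\pd_xb$ in place of
$\abs{\nabla b}$. The process $\lambda$ absorbs Lipschitz terms such as the
Stratonovich correction $\frac14\pd_x(\sigma^2)$.

For the noise coefficient we assume
\begin{equation}\label{eq:sigma}
\abs{\sigma(t,x)-\sigma(t,x')}\le\Lambda(t)\varrho(\abs{x-x'}),
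\qquad \Lambda^2+\abs{\sigma(\cdot,0)}^2\ \text{ integrable}.
\end{equation}
Here $\varrho$ is a \emph{modulus}: a continuous, concave, non-decreasing
function on $[0,\infty)$ that vanishes exactly at $0$. We speak of
\emph{Lipschitz noise} if $\varrho(r)=r$, and of \emph{Yamada--Watanabe
noise} if $d=1$ and $\int_0^1\varrho^{-2}\,\d r=\infty$.

The two bounds on the drift balance at the length $\ell=(a/K)^{p/d}$. Put
\begin{equation}\label{eq:g}
g(t,r)=K(t)\ell(t)\,\Psi\Bigl(\frac r{\ell(t)}\Bigr),\qquad
\Psi(s)=\begin{cases}
s,&0\le s\le1,\\
s^{1-d/p},&s>1,\ p>d,\\
(1+\log s)^{1-1/d},&s>1,\ p=d,\\
1,&s>1,\ p<d.
\end{cases}
\end{equation}
If $p>d$ or $d=1$, this is simply $g(t,r)=\min\{K(t)r,\,a(t)r^{1-d/p}\}$.
We assume throughout that $g(\cdot,1)$ is integrable. In the two cases just
mentioned this holds whenever $a$ is integrable. The criterion is
\begin{equation}\tag{C}\label{eq:C}
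\begin{gathered}
\text{almost surely, $y\equiv0$ is the only absolutely continuous}\\
\text{solution $y\ge0$ of }\ y'=g(\omega,t,y),\quad y(0)=0.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:main}
Let $d\ge1$ and $1\le p<\infty$. Fix any Lipschitz noise $\sigma$ and any
$x_0\in\R^d$. Then \eqref{eq:sde} is well posed for every
$b\in\cB_p(K,a)$ if and only if \eqref{eq:C} holds.
\end{thm}

The criterion does not involve $\sigma$. In this class of drifts, Lipschitz
noise can therefore neither destroy nor restore uniqueness. Rougher noise
behaves differently. For a process $Q\ge0$ with absolutely continuous
paths, set
$$
J(Q)=\int_0^T\max_{0\le r\le1}\bigl(Q(t)g(t,r)+Q'(t)r\bigr)\,\d t,
$$
and consider the condition
\begin{equation}\tag{D}\label{eq:D}
\begin{gathered}
\text{for every $\eps>0$ there is an adapted $Q$ such that}\\
\Px\bigl(Q(T)\ge1,\ J(Q)\le\eps\bigr)\ge1-\eps.
\end{gathered}
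\end{equation}
If the word ``adapted'' is deleted, \eqref{eq:D} becomes equivalent to
\eqref{eq:C}; see Remark~\ref{rem:CD}.

\begin{thm}\label{thm:YW}
Let $d=1$, $1<p<\infty$, $x_0\in\R$, and let $a$ be integrable.
\begin{itemize}
\item[(i)] If \eqref{eq:D} holds, then \eqref{eq:sde} is well posed for
every $b\in\cB_p(K,a)$ and every Yamada--Watanabe noise.
\item[(ii)] If \eqref{eq:D} fails and $\{\cF_t\}$ is the augmented
filtration of $W$, then \eqref{eq:sde} has two distinct strong solutions
for some $b\in\cB_p(K,a)$ and some $\sigma$ satisfying \eqref{eq:sigma}
with $\varrho(r)=\sqrt r$.
\end{itemize}
\end{thm}

The next theorem shows that \eqref{eq:D} is strictly stronger than
\eqref{eq:C}, and that no modulus weaker than the Lipschitz one is
admissible in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:gap}
Let $d=m=T=1$, $p=2$, $a\equiv2$, $x_0=0$, and let $\varrho$ be any modulus
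with $\varrho(r)/r\to\infty$ as $r\downarrow0$. There exist $K$ satisfying
\eqref{eq:C}, $b\in\cB_2(K,a)$, and $\sigma$ satisfying \eqref{eq:sigma},
such that \eqref{eq:sde} has two distinct strong solutions.
\end{thm}

Both criteria are easy to verify in the setting of \cite{HKP22}.

\begin{cor}\label{cor:HKP}
Let $d=1$ and $1<p<\infty$. Let $b=u+b_0$ satisfy \eqref{eq:b-loc}, where
$b_0$ is Lipschitz in $x$ with an integrable constant and
$u(t,\cdot)\in W^{1,1}_{\rm loc}$. Suppose that $q=\pd_xu\le K$ and that,
almost surely, $\Gamma(t)<\infty$ for $t>0$, $q_+(0)\in L^p(\R)$ and
$q_+\in L^\infty(0,T;L^p(\R))$. Then \eqref{eq:sde} is well posed in each
of the following cases.
\begin{itemize}
\item[(i)] The noise is Yamada--Watanabe,
$\norm{q_+(t)-q_+(0)}_{L^p}\to0$ in probability as $t\downarrow0$, and the
random variables $t_n^p\Gamma(t_n)$ are tight for some sequence
$t_n\downarrow0$.
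\item[(ii)] The noise is Lipschitz and, almost surely,
$\norm{q_+(t)-q_+(0)}_{L^p}\to0$ as $t\downarrow0$ and
$\liminf_{t\downarrow0}t^p\Gamma(t)<\infty$.
\end{itemize}
\end{cor}

By Markov's inequality, \eqref{eq:HKP} with any $\kappa>0$ implies
tightness. Hence \cite[Thm.~1.1]{HKP22} is a special case of (i), with
$p=2$ and $b_0=\frac14\pd_x(\sigma^2)$. In every dimension we obtain the
exact admissible constant in a bound of the form $K=k/t$.

\begin{cor}\label{cor:threshold}
Let $d\ge1$, $1\le p<\infty$, $1<s\le\infty$, $K(t)=k/t$ with $k>0$, and
$$
k_*=\frac pd\Bigl(1-\frac1s\Bigr).
$$
Then \eqref{eq:C} holds for every $a$ with paths in $L^s(0,T)$ if and only
if either $k<k_*$, or $k=k_*$ and $s<\infty$. When $k=k_*$ and $s=\infty$,
it holds provided $a(t)\to0$ almost surely as $t\downarrow0$.
\end{cor}

Uniqueness is proved in Section~\ref{sec:uniq}. For Lipschitz noise we
divide the distance between two solutions by a stochastic exponential.
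Since $g(t,r)/r$ is non-increasing, a random constant multiple of the
quotient is a subsolution of the \emph{same} ODE $y'=g(t,y)$, path by path.
This is why no moments enter. In Section~\ref{sec:exist} the same estimates
show that solutions of mollified equations converge.
Section~\ref{sec:explicit} contains the proofs of the corollaries.
Section~\ref{sec:nonuniq} proves the necessity statements and
Theorem~\ref{thm:gap}. The necessity of \eqref{eq:D} comes from a minimax
argument, in which the second solution appears as the dual optimiser.

\subsection{Background}
Deducing uniqueness from a scalar comparison equation goes back to Perron
and Kamke; see \cite[Chap.~III]{Har}. Krasnosel'ski\u\i\ and Kre\u\i n
\cite{KK} combined a H\"older bound with a Lipschitz constant $k/t$. A
one-sided endpoint version, for $\dot H^1$ fields and $k=2$, is due to
Zhang and Zheng \cite[Prop.~A]{ZZ}, and \cite{HKP22} is its stochastic
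extension. The two-step estimate used in those papers reappears in our
Proposition~\ref{prop:explicit}. For flows of one-sided Lipschitz fields
with an integrable constant, see \cite{LS}.

For SDEs, Yamada and Watanabe \cite{YW} introduced the smoothing of
$\abs x$ that we use for non-Lipschitz noise. Gard \cite{Gard} and
Taniguchi \cite{Tan} proved criteria involving time-dependent comparison
equations. These criteria are obtained by taking expectations, and the
comparison equation is deterministic. For deterministic $K$ and $a$, the
uniqueness assertions above are of this classical kind.

With random bounds, the basic result is Krylov's theorem \cite{Kry},
recalled as Theorem~\ref{thm:krylov}. It requires an integrable
monotonicity constant. Lan and Wu \cite{LW} and Geiss \cite{Gei} replace
monotonicity by a bound of product form, an integrable factor times an
Osgood function. Their results allow some non-Lipschitz noise in any
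dimension, and \cite{Gei} also allows jumps and memory, which we do not
treat. The integrability of the time factor excludes the singularity
$K\sim2/t$ in \eqref{eq:HKP}, and the function \eqref{eq:g} is not of
product form. To our knowledge, \cite{HKP22} is the strongest earlier
result for such random singular bounds, and no necessary and sufficient
condition was known.

Non-degenerate noise restores uniqueness for very rough deterministic
drifts \cite{Zvo,Ver}, and for random drifts that are Malliavin
differentiable \cite{MT,Zhao}. Flandoli, Gubinelli and Priola
\cite[Sec.~6.2]{FGP} observed that a general random drift can cancel this
effect by moving with the Brownian path. Our construction in
Section~\ref{sec:nec-lip} develops their idea for multiplicative noise
and prescribed bounds $K,a$.

\subsection{Motivation}
The setting of \cite{HKP22} comes from the characteristics of the
stochastic Hunter--Saxton equation \cite{HKP21}
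$$
\d q+\pd_x(uq)\,\d t-\tfrac12q^2\,\d t+\pd_x(\sigma q)\circ\d W=0,
\qquad \pd_xu=q.
$$
For affine $\sigma$, solving for $q$ along characteristics leads to the
Ole\u\i nik-type bound
$$
q\le K(t)=\frac{2e^{-B(t)}}{\int_0^te^{-B(s)}\,\d s},\qquad B=\sigma'W.
$$
In \cite{HKP22}, condition \eqref{eq:HKP} is checked from the law of the
Brownian maximum. For non-affine $\sigma$, the exponent along a
characteristic is $\int\sigma'(X)\circ\d W$, whose law depends on the
solution, so a condition on paths is more convenient. For \emph{any}
continuous adapted $B$ with $B(0)=0$, the above $K$ satisfies
$$
t^2\Gamma(t)=t^2\biggl(\frac{\int_0^Te^{-B}\,\d s}{\int_0^te^{-B}\,\d s}
\biggr)^2\longrightarrow\Bigl(\int_0^Te^{-B}\,\d s\Bigr)^2
\qquad\text{as }t\downarrow0,
$$
so it meets the conditions on $K$ in both parts of
Corollary~\ref{cor:HKP}. We make no claim here about the SPDE itself.

\begin{rem}
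The rate $t^{-2}$ cannot be relaxed by any unbounded factor. Let $K$ be
deterministic, with $tK(t)$ bounded and $t^2\Gamma(t)\to\infty$. Put
$y=1/\Gamma$, $u(t,x)=K(t)\min\{x_+,y(t)\}$ for $t>0$, and $u(0)=0$. Then
$q\le K$ and $\norm{q(t)}_{L^2}=tK(t)(t^2\Gamma(t))^{-1/2}\to0$. Yet both
$0$ and $y$ solve $X'=u(t,X)$, $X(0)=0$.
\end{rem}

\section{Pathwise uniqueness}\label{sec:uniq}
The only martingale inequality needed in this section is the following
form of Lenglart's inequality.

\begin{lem}[\cite{Len}]\label{lem:lenglart}
Let $\xi,H\ge0$ be continuous adapted processes with $H$ non-decreasing.
Let $M$ be a continuous local martingale with $M(0)=0$ and $\xi\le H+M$.
Then, for $R,\eps>0$,
$$
\Px\Bigl(\sup_{[0,T]}\xi\ge R\Bigr)\le\frac\eps R+\Px\bigl(H(T)\ge\eps\bigr).
$$
\end{lem}

Indeed, stop $M$ when $H$ reaches $\eps$, and apply the maximal inequality
to the non-negative local martingale $\eps+M$.

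Call $g=g(\omega,t,r)$ a \emph{comparison function} if it is continuous and
non-decreasing in $r\ge0$, $g(t,0)=0$, $g(t,r)/r$ is non-increasing in $r$,
and $g(\cdot,1)$ is integrable. The function \eqref{eq:g} is an example.
Conditions \eqref{eq:C} and \eqref{eq:D} make sense for any comparison
function.

A comparison function satisfies $g(t,r)\le g(t,1)(1+r)$, and it is
Lipschitz on $[\delta,\infty)$ with the integrable constant
$g(t,\delta)/\delta$. So for $\delta>0$ the problem $y'=g(t,y)$,
$y(0)=\delta$ has a unique solution $y_\delta$, which is adapted and
non-decreasing in $t$ and $\delta$. The limit
$y_0=\lim_{\delta\downarrow0}y_\delta$ is an adapted solution starting from
$0$. For continuous $w\ge0$ and $\delta\ge0$,
\begin{equation}\label{eq:ode-comp}
w(t)\le\delta+\int_0^tg(s,w(s))\,\d s\ \text{ on }[0,T]
\quad\Longrightarrow\quad w\le y_\delta.
\end{equation}
To see this, note that for $\delta'>\delta$ there is no first time at which
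$w=y_{\delta'}$, and let $\delta'\downarrow\delta$. In particular,
\eqref{eq:C} says that $y_0(T)=0$ almost surely. For a constant $L>0$, the
comparison function $Lg(t,r/L)$ has $Ly_0$ in place of $y_0$. Hence
\begin{equation}\label{eq:scaling}
\text{$g(t,r)$ satisfies \eqref{eq:C} if and only if $Lg(t,r/L)$ does.}
\end{equation}
By \eqref{eq:scaling}, the constants in the next lemma do no harm. The
first step of its proof is the usual local bound for monotone maps
(cf.~\cite{AA}), and the logarithm at $p=d$ is that of Brezis and Wainger
\cite{BW}.

\begin{lem}\label{lem:modulus}
Let $g$ be given by \eqref{eq:g}. There is $L=L(d,p)\ge1$, with $L=1$ if
$d=1$, such that every $b\in\cB_p(K,a)$ satisfies
$$
\bigl(b(t,x)-b(t,x')\bigr)\cdot(x-x')
\le r\bigl(Lg(t,r/L)+L\lambda(t)r\bigr),\qquad r=\abs{x-x'}.
$$
\end{lem}

\begin{proof}
We suppress $(\omega,t)$. If $d=1$ and $x>x'$, H\"older's inequality gives
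$b(x)-b(x')\le\lambda r+ar^{1-1/p}$. Together with \eqref{eq:b-osl}, this
is the claim.

Let $d\ge2$, and suppose first that $\rho:=r/\ell\ge1$. Write $m_s(x)$ for
the mean of $b$ over the ball $B(x,s)$, and let $C$ denote constants
depending on $d$ and $p$. By \eqref{eq:b-sob}, and since $a=K\ell^{d/p}$,
\begin{equation}\label{eq:mean-grad}
\fint_{B(x,s)}\abs{\nabla b}\,\d z\le\lambda+CK(\ell/s)^{d/p}.
\end{equation}
Put $\xi=b(x)-m_\ell(x)$. For $z\in B(x,\ell)$, \eqref{eq:b-osl} gives
$$
\xi\cdot(x-z)\le(K+\lambda)\ell^2+\ell\abs{b(z)-m_\ell(x)}.
$$
The positive part of the left side has mean $c_d\abs\xi\ell$ over
$B(x,\ell)$, with $c_d>0$. Poincar\'e's inequality and
\eqref{eq:mean-grad} therefore yield
$$
\abs{b(x)-m_\ell(x)}\le C(K+\lambda)\ell.
$$

Next, $\abs{\pd_sm_s(x)}\le\fint_{B(x,s)}\abs{\nabla b}\,\d z$. We
integrate over $s\in(\ell,r)$ and use Fubini's theorem and H\"older's
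inequality. With $h=(\abs{\nabla b}-\lambda)_+$ and $1/p+1/p'=1$,
\begin{align*}
\abs{m_r(x)-m_\ell(x)}
&\le\lambda r+C\int_{B(x,r)}h(z)\max\{\abs{z-x},\ell\}^{1-d}\,\d z\\
&\le\lambda r+Ca\ell^{1-d/p}
\norm{\max\{\abs\cdot,1\}^{1-d}}_{L^{p'}(B(0,\rho))}
\le\lambda r+CK\ell\,\Psi(\rho).
\end{align*}
The last step follows by computing the norm in polar coordinates in each of
the cases $p>d$, $p=d$, $p<d$. Finally, $\abs{\nabla m_r}$ is bounded by
the right side of \eqref{eq:mean-grad} with $s=r$, so
$$
\abs{m_r(x)-m_r(x')}\le\lambda r+CK\ell\rho^{1-d/p}
\le\lambda r+CK\ell\,\Psi(\rho).
$$
Adding these estimates at $x$ and at $x'$, we get, for some $C_1\ge1$,
\begin{equation}\label{eq:two-sided}
\abs{b(x)-b(x')}\le C_1\lambda r+C_1K\ell\,\Psi(\rho)\qquad(\rho\ge1).
\end{equation}

Since $\Psi(L)=o(L)$, we can choose $L\ge1$ with $C_1\Psi(L)\le L$; then
also $C_1\le L$. If $\rho\le L$, then $Lg(r/L)=Kr$, and the claim follows
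from \eqref{eq:b-osl}. If $\rho>L$, then
$\Psi(\rho)\le\Psi(L)\Psi(\rho/L)$, and the claim follows from
\eqref{eq:two-sided}.
\end{proof}

For the rest of this section and in Section~\ref{sec:exist}, $g$ is an
arbitrary comparison function and $\lambda\ge0$ is integrable. We work
under the following hypothesis.

\smallskip\noindent\textbf{Hypothesis (H).} The drift satisfies
\eqref{eq:b-loc} and
\begin{equation}\label{eq:b-mod}
\bigl(b(t,x)-b(t,x')\bigr)\cdot(x-x')\le r\bigl(g(t,r)+\lambda(t)r\bigr),
\qquad r=\abs{x-x'}.
\end{equation}
Moreover, either the noise is Lipschitz and \eqref{eq:C} holds, or the
noise is Yamada--Watanabe and \eqref{eq:D} holds.

\smallskip
By Lemma~\ref{lem:modulus} and \eqref{eq:scaling}, the sufficiency
statements in Theorems~\ref{thm:main} and~\ref{thm:YW} follow once
\eqref{eq:sde} is shown to be well posed under (H). We consider continuous
processes $D$ in $\R^d$ such that
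\begin{equation}\label{eq:D-eq}
\d D=\beta\,\d t+\Sigma\,\d W,\qquad
\beta\cdot D\le\abs D\bigl(g(t,\abs D)+\lambda\abs D+f\bigr),
\end{equation}
where $f\ge0$ is integrable.

\begin{lem}[Pathwise comparison]\label{lem:comparison}
Suppose \eqref{eq:D-eq} holds with $\abs\Sigma\le\Lambda\abs D$, where
$\Lambda^2$ is integrable. Then, almost surely,
$$
\sup_{[0,T]}\abs D\le\Theta\,y_\delta(T),\qquad
\delta=\abs{D(0)}+\int_0^Tf\,\d t.
$$
For fixed $\lambda$ and $\Lambda$, the random variables $\Theta$ form a
tight family as $D$ varies.
\end{lem}

\begin{proof}
Let $\phi=\one_{\{D\ne0\}}\Sigma^{\top}D/\abs D^2$, so that
$\abs\phi\le\Lambda$ and
$$
\d\abs D^2=\bigl(2\beta\cdot D+\abs\Sigma^2\bigr)\d t
+2\abs D^2\phi\cdot\d W.
$$
Define
$$
Z(t)=\exp\Bigl(\int_0^t\phi\cdot\d W
+\int_0^t\bigl(\lambda+\tfrac12\Lambda^2-\abs\phi^2\bigr)\d s\Bigr),
\qquad v=\frac{\abs D}Z.
$$
It\^o's formula gives
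$\d Z^{-2}=Z^{-2}\bigl((4\abs\phi^2-2\lambda-\Lambda^2)\,\d t
-2\phi\cdot\d W\bigr)$. In the product rule for $v^2=\abs D^2Z^{-2}$, the
martingale terms cancel, and so do the terms containing $\abs\phi^2$. Thus
$v^2$ is absolutely continuous, and
$$
(v^2)'=Z^{-2}\bigl(2\beta\cdot D+\abs\Sigma^2
-(2\lambda+\Lambda^2)\abs D^2\bigr)\le2v\,\frac{g(t,Zv)+f}Z.
$$
Differentiating $(v^2+\eta)^{1/2}$ and letting $\eta\downarrow0$, we obtain
$$
v(t)\le\abs{D(0)}+\int_0^t\frac{g(s,Zv)+f}Z\,\d s.
$$

Now fix $\omega$ and put $c=\min_{[0,T]}Z\in(0,1]$. Since $g(s,r)/r$ is
non-increasing, $c\,g(s,Zv)/Z\le g(s,cv)$. Hence $w=cv$ satisfies the
hypothesis of \eqref{eq:ode-comp}, and $cv\le y_\delta$. This proves the
estimate with $\Theta=\max Z/\min Z$. With $M=\int\phi\cdot\d W$,
$$
\log\Theta\le2\sup_{[0,T]}\abs M+\int_0^T(\lambda+\Lambda^2)\,\d t.
$$
Tightness follows from Lemma~\ref{lem:lenglart} with $\xi=M^2$ and
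$H=\int\Lambda^2\,\d s$.
\end{proof}

For non-Lipschitz noise the exponential $Z$ need not exist. The multiplier
$Q$ of condition \eqref{eq:D} takes its place.

\begin{lem}\label{lem:multiplier}
Assume \eqref{eq:D}. Let $Y_j\ge0$ be continuous processes with
$$
\d Y_j=\alpha_j\,\d t+\d M_j,\qquad
\alpha_j\le g(t,Y_j)+\lambda Y_j+f_j,
$$
where the $M_j$ are continuous local martingales and $f_j\ge0$. If
$Y_j(0)+\int_0^Tf_j\,\d t\to0$ in probability, then
$\sup_{[0,T]}Y_j\to0$ in probability.
\end{lem}

\begin{proof}
We have $cg(t,r)\le g(t,cr)$ for $0<c\le1$. So, replacing $Y_j$ by
$Y_j\exp(-\int_0^t\lambda\,\d s)$, we may assume $\lambda=0$. Fix
$\gamma\in(0,1)$ and $\eps\in(0,\frac12)$, and take $Q$ from \eqref{eq:D}.
The integrand of $J(Q)$ is at least $(Q')_+$, as the choices $r=0,1$ show.
Hence $\min Q\ge\frac12$ on the event $\{Q(T)\ge1,\ J(Q)\le\eps\}$.

Let $\xi_j$ be the process $QY_j$, stopped at the first time that
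$Y_j\ge\gamma$. By the product rule, $\xi_j\le H_j+\tilde M_j$, where
$\tilde M_j$ is a continuous local martingale starting from $0$ and
$$
H_j(t)=Q(0)Y_j(0)+\int_0^t\Bigl(\max_{0\le r\le1}
\bigl(Qg(s,r)+Q'r\bigr)+Qf_j\Bigr)\d s.
$$
The process $H_j$ is non-decreasing, and $H_j(T)\to J(Q)$ in probability.
Lemma~\ref{lem:lenglart} gives
$$
\limsup_{j\to\infty}\Px\bigl(\sup Y_j\ge\gamma\bigr)
\le\eps+\limsup_{j\to\infty}\Px\bigl(\sup\xi_j\ge\gamma/2\bigr)
\le2\eps+\frac{4\eps}\gamma.
$$
Let $\eps\downarrow0$.
\end{proof}

\begin{prop}[Stability]\label{prop:stability}
Let $(D_j,\beta_j,\Sigma_j,f_j)$ satisfy \eqref{eq:D-eq}, with
$\abs{D_j(0)}+\int_0^Tf_j\,\d t\to0$ in probability, and let $\Lambda^2$ be
integrable. Suppose that either
\begin{itemize}
\item[(a)] \eqref{eq:C} holds and $\abs{\Sigma_j}\le\Lambda\abs{D_j}$; or
\item[(b)] $d=1$, \eqref{eq:D} holds, and
$\abs{\Sigma_j}\le\Lambda\bigl(\varrho(\abs{D_j})+\varsigma_j\bigr)$, where
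$\int_0^1\varrho^{-2}\,\d r=\infty$ and the $\varsigma_j$ are constants
tending to $0$.
\end{itemize}
Then $\sup_{[0,T]}\abs{D_j}\to0$ in probability.
\end{prop}

\begin{proof}
Case (a) follows from Lemma~\ref{lem:comparison}, because
$y_\delta(T)\downarrow0$ almost surely as $\delta\downarrow0$.

In case (b), for $\delta>0$ choose a continuous $\psi_\delta\ge0$ with
compact support in $(0,\delta)$, with integral one, and with
$\psi_\delta\le\delta\varrho^{-2}$. Put
$\varphi_\delta(x)=\delta+\int_0^{\abs x}\int_0^s\psi_\delta(r)\,\d r\,\d s$.
Then $\abs x\le\varphi_\delta(x)\le\abs x+\delta$ and
$0\le\varphi_\delta'(x)\operatorname{sgn}x\le1$. Let $\delta_j\to0$ so
slowly that $\varsigma_j^2\sup\psi_{\delta_j}\to0$. By It\^o's formula, the
drift of $Y_j=\varphi_{\delta_j}(D_j)$ is at most
$$
g(t,Y_j)+\lambda Y_j+f_j
+\Lambda^2\bigl(\delta_j+\varsigma_j^2\sup\psi_{\delta_j}\bigr).
$$
Lemma~\ref{lem:multiplier} completes the proof.
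\end{proof}

\begin{thm}[Pathwise uniqueness]\label{thm:uniq}
Under {\rm(H)}, any two strong solutions $X_1,X_2$ of \eqref{eq:sde} are
indistinguishable.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:stability} to the constant sequence
$D_j=X_1-X_2$, with $f_j=0$ and $\varsigma_j=0$.
\end{proof}

\section{Existence of solution}\label{sec:exist}
We solve mollified equations by means of Krylov's theorem, and pass to the
limit with Proposition~\ref{prop:stability}.

\begin{thm}[{\cite[Thm.~1.2]{Kry}}]\label{thm:krylov}
Suppose there are integrable processes $\kappa$ and $\kappa_N$, $N\ge1$,
such that
\begin{gather*}
\abs{b(t,x)}+\abs{\sigma(t,x)}^2\le\kappa_N(t),\\
2\bigl(b(t,x)-b(t,x')\bigr)\cdot(x-x')+\abs{\sigma(t,x)-\sigma(t,x')}^2
\le\kappa_N(t)\abs{x-x'}^2
\end{gather*}
for $\abs x,\abs{x'}\le N$, and
\begin{equation}\label{eq:coercive}
2x\cdot b(t,x)+\abs{\sigma(t,x)}^2\le\kappa(t)\bigl(1+\abs x^2\bigr),
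\qquad x\in\R^d.
\end{equation}
Then \eqref{eq:sde} is well posed.
\end{thm}

Assume (H). Let $b_n$ be the convolution of $b$ in $x$ with a standard
mollifier supported in $B(0,1/n)$. Put $\sigma_n=\sigma$ for Lipschitz
noise. For Yamada--Watanabe noise, let $\sigma_n$ be the corresponding
mollification of $\sigma$. Convolution preserves \eqref{eq:b-mod} and the
modulus in \eqref{eq:sigma}, and
$\abs{\sigma_n-\sigma}\le\Lambda\varrho(1/n)$. By the continuity of $b$ in
$x$, \eqref{eq:b-loc} and dominated convergence,
\begin{equation}\label{eq:bn}
\int_0^T\sup_{\abs x\le N}\abs{b_n-b}\,\d t\longrightarrow0
\quad\text{almost surely, for every $N$}.
\end{equation}

\begin{lem}\label{lem:approx}
Equation \eqref{eq:sde} with coefficients $(b_n,\sigma_n)$ has a unique
strong solution $X_n$. The random variables $\sup_{[0,T]}\abs{X_n}$ are
tight.
\end{lem}

\begin{proof}
By \eqref{eq:b-loc}, $b_n$ is bounded and Lipschitz on each ball, with
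integrable constants. By \eqref{eq:sigma}, $\sigma_n$ is Lipschitz with a
square-integrable constant. Taking $x'=0$ in \eqref{eq:b-mod} and
\eqref{eq:sigma}, we find
\begin{align*}
x\cdot b_n(t,x)&\le\abs x\Bigl(\sup_{\abs z\le1}\abs{b(t,z)}
+g(t,1)(1+\abs x)+\lambda(t)\abs x\Bigr),\\
\abs{\sigma_n(t,x)}&\le\abs{\sigma(t,0)}+\Lambda(t)\varrho(1)(2+\abs x).
\end{align*}
So \eqref{eq:coercive} holds with $\kappa$ independent of $n$, and
Theorem~\ref{thm:krylov} applies. By It\^o's formula,
$$
\log\bigl(1+\abs{X_n(t)}^2\bigr)\le\log\bigl(1+\abs{x_0}^2\bigr)
+\int_0^t\kappa\,\d s+M_n(t),
$$
with a continuous local martingale $M_n$ starting from $0$.
Lemma~\ref{lem:lenglart} gives tightness.
\end{proof}

\begin{thm}[Existence of solution]\label{thm:exist}
Under {\rm(H)}, equation \eqref{eq:sde} has a strong solution.
\end{thm}

\begin{proof}
Take any two sequences $n_j,k_j\to\infty$. The difference
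$D_j=X_{n_j}-X_{k_j}$ satisfies \eqref{eq:D-eq} with
$f_j=\abs{b_{n_j}-b_{k_j}}(t,X_{k_j})$. By \eqref{eq:bn} and
Lemma~\ref{lem:approx}, $\int_0^Tf_j\,\d t\to0$ in probability. The noise
term satisfies (a) of Proposition~\ref{prop:stability}, or else (b) with
$\varsigma_j=\varrho(1/n_j)+\varrho(1/k_j)$. Hence $\sup\abs{D_j}\to0$ in
probability.

Thus $\{X_n\}$ is Cauchy for uniform convergence in probability. A
subsequence converges uniformly, almost surely, to a continuous adapted
process $X$. Along it, \eqref{eq:bn}, \eqref{eq:b-loc}, \eqref{eq:sigma}
and dominated convergence give
$$
\int_0^T\Bigl(\abs{b_n(t,X_n)-b(t,X)}
+\abs{\sigma_n(t,X_n)-\sigma(t,X)}^2\Bigr)\d t\longrightarrow0
\quad\text{almost surely}.
$$
The drift integrals and the stochastic integrals therefore converge in
probability, and $X$ solves \eqref{eq:sde}.
\end{proof}

This proves the sufficiency of \eqref{eq:C} in Theorem~\ref{thm:main}, and
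Theorem~\ref{thm:YW}(i).

\section{Explicit conditions}\label{sec:explicit}
From now on $g$ is again given by \eqref{eq:g}.

\begin{prop}\label{prop:explicit}
Let $p>d$ or $d=1$. Suppose that $a$ is integrable and that, almost surely,
$\Gamma(t)<\infty$ for $t>0$. Put $A(t)=\int_0^ta\,\d s$.
\begin{itemize}
\item[(i)] If $\liminf_{t\downarrow0}A(t)^{p/d}\,\Gamma(t)=0$ almost
surely, then \eqref{eq:C} holds.
\item[(ii)] Let $d=1$. Suppose there are $t_n\downarrow0$ and constants
$c_n>0$ such that $c_n\Gamma(t_n)$ is tight and $A(t_n)^p/c_n\to0$ in
probability. Then \eqref{eq:D} holds.
\end{itemize}
\end{prop}

\begin{proof}
(i) The inequality $y_0'\le ay_0^{1-d/p}$ gives $y_0(t)\le A(t)^{p/d}$. The
inequality $y_0'\le Ky_0$ gives $y_0(T)\le y_0(t)\Gamma(t)$. Hence
$y_0(T)=0$.

(ii) Let $\mu_n=c_n^{-1/p}a$ on $(0,t_n]$ and $\mu_n=K$ on $(t_n,T]$. For a
constant $R>0$, define the adapted process
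$Q_n(t)=Rc_n^{-1}\exp(-\int_0^t\mu_n\,\d s)$. Since
$r^{1-1/p}\le c_n^{-1/p}r+c_n^{1-1/p}$, we have
$g(t,r)-\mu_nr\le\one_{\{t\le t_n\}}c_n^{1-1/p}a$. Therefore
$$
J(Q_n)\le Rc_n^{-1/p}A(t_n),\qquad
Q_n(T)=\frac{R\exp\bigl(-c_n^{-1/p}A(t_n)\bigr)}{c_n\Gamma(t_n)}.
$$
To obtain \eqref{eq:D}, take first $R$ and then $n$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HKP}]
We may assume $K>0$, after replacing it by $K+1$. Put
$$
\lambda(t)=t^{-1/2}+\operatorname{Lip}b_0(t),\qquad
a(t)=t+\norm{\bigl(q(t)-t^{-1/2}\bigr)_+}_{L^p}.
$$
Then $b\in\cB_p(K,a)$, the paths of $a$ are essentially bounded, and
$$
a(t)\le t+\norm{q_+(t)-q_+(0)}_{L^p}
+\norm{\bigl(q_+(0)-t^{-1/2}\bigr)_+}_{L^p}.
$$
The last term tends to $0$ almost surely. In case (ii), it follows that
$A(t)=o(t)$ almost surely, so Proposition~\ref{prop:explicit}(i) and
Theorem~\ref{thm:main} apply.

In case (i), $a(t)\to0$ in probability. Hence
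$\Ex\,t^{-1}\int_0^t\min\{a,N\}\,\d s\to0$ for every $N$. Since
$\Px(\operatorname{ess\,sup}a>N)\to0$ as $N\to\infty$, we get $A(t)/t\to0$
in probability. Apply Proposition~\ref{prop:explicit}(ii) with $c_n=t_n^p$,
and then Theorem~\ref{thm:YW}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $\vartheta=d/p$ if $p>d$, and $\vartheta=1/d$ otherwise. Put
$\gamma=\vartheta p/d\in(0,1]$. Then $\Psi(\rho)\le\rho^{1-\vartheta}$ for
all $\rho>0$, so $g(t,r)\le K^{1-\gamma}a^\gamma r^{1-\vartheta}$. Since
$s>1$, H\"older's inequality gives
$$
\int_0^tK^{1-\gamma}a^\gamma\,\d\tau
\le C\norm a_{L^s(0,t)}^\gamma t^{\gamma(1-1/s)}.
$$
In particular $g(\cdot,1)$ is integrable, and $y_0(t)^\vartheta$ is bounded
by the same quantity. Consequently
$$
y_0(T)\le(T/t)^ky_0(t)\le C\norm a_{L^s(0,t)}^{p/d}\,t^{k_*-k}.
$$
The right side tends to $0$ as $t\downarrow0$ in each case where
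\eqref{eq:C} is claimed.

In the remaining cases, that is $k>k_*$, or $k=k_*$ and $s=\infty$, the
function $a(t)=t^{kd/p-1}$ belongs to $L^s(0,T)$. For this choice,
$\ell(t)=k^{-p/d}t^k$ solves $\ell'=K\ell=g(t,\ell)$, so \eqref{eq:C}
fails.
\end{proof}

\begin{rem}\label{rem:CD}
Let $d=1$. Lemma~\ref{lem:multiplier} with $Y_j=y_0$ shows that
\eqref{eq:D} implies \eqref{eq:C}. Applied with the constant filtration
$\cF_t=\cF$, it shows that this remains true for non-adapted $Q$.
Conversely, let $\mu(t)$ be the right derivative of the concave function
$g(t,\cdot)$ at $y_\delta(t)$, and put $Q(t)=\exp\int_t^T\mu\,\d s$. By
concavity, $Qg(t,r)+Q'r\le(Qy_\delta)'$ for all $r$. Thus $Q(T)=1$ and
$J(Q)\le y_\delta(T)$, which tends to $0$ under \eqref{eq:C}. This $Q$
depends on the future. It is adapted when $K$ and $a$ are deterministic,
and in that case \eqref{eq:C} and \eqref{eq:D} are equivalent.
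\end{rem}

\section{Non-uniqueness}\label{sec:nonuniq}

\subsection{Necessity of \eqref{eq:C}}\label{sec:nec-lip}
We complete the proof of Theorem~\ref{thm:main}. Fix a Lipschitz noise
$\sigma$, and suppose that $y:=y_0$ satisfies $\Px(y(T)>0)>0$. It is enough
to find a drift in $\cB_p(K,C_0a)$ with two solutions, where $C_0$ depends
only on $d$ and $p$. Indeed, replacing $a$ by $a/C_0$ turns $g$ into
$Lg(t,r/L)$ with $L=C_0^{-p/d}$, and by \eqref{eq:scaling} condition
\eqref{eq:C} still fails.

\smallskip\noindent\emph{The two solutions.} By Theorem~\ref{thm:krylov},
we can solve
\begin{align*}
\d\bar X&=\sigma(t,\bar X)\,\d W,&\bar X(0)&=x_0,\\
\d V&=\one_{\{y>0\}}\,y^{-1}\bigl(\sigma(t,\bar X+yV)
-\sigma(t,\bar X)\bigr)\,\d W,&V(0)&=(\tfrac12,0,\dots,0).
\end{align*}
The coefficient of the second equation vanishes at $V=0$ and has Lipschitz
constant $\Lambda$. Let $\theta=\inf\{t:\abs{V(t)}\ge1\}\wedge T$ and
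$\beta=\one_{\{t<\theta\}}y'V$. Let $X$ solve
$$
\d X=\beta(t)\,\d t+\sigma(t,X)\,\d W,\qquad X(0)=x_0.
$$
By the product rule, $\bar X+yV$ solves the same equation up to time
$\theta$. Hence $X=\bar X+yV$ on $[0,\theta]$, by
Lemma~\ref{lem:comparison} with $g=0$ applied to the stopped difference.

On $\{y(T)>0\}$ there is a time $\tau<T$ such that $y=0$ on $[0,\tau]$ and
$y>0$ afterwards. Since $V$ is constant on $[0,\tau]$ and continuous, we
have $\theta>\tau$, and $X\ne\bar X$ immediately after $\tau$.

\smallskip\noindent\emph{The drift.} Where $\beta=0$, put $b=0$. Where
$\beta\ne0$, we have $R:=\abs{X-\bar X}=y\abs V>0$. Since $\abs V\le1$
there,
\begin{equation}\label{eq:beta}
\abs\beta=g(t,y)\abs V\le g(t,R)=K\ell\,\Psi(\rho),\qquad\rho:=R/\ell.
\end{equation}
Let $F(s)=s$ for $s\le1$. For $s>1$, let $F(s)$ equal $s$, $1+\log s$ or
$1$, according as $p>d$, $p=d$ or $p<d$. Define
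$$
b(t,x)=\beta(t)\,
\frac{F\bigl(\min\{\abs{x-\bar X(t)},R\}/\ell\bigr)}{F(\rho)}.
$$
Then $b(t,\bar X)=0$ and $b(t,X)=\beta$, so $\bar X$ and $X$ both solve
\eqref{eq:sde}. Also $\abs b\le y'$, which gives \eqref{eq:b-loc}. By
\eqref{eq:beta},
$$
\abs{\nabla b(t,x)}\le K\,\frac{\Psi(\rho)}{F(\rho)}\,
F'\bigl(\abs{x-\bar X}/\ell\bigr)\one_{\{\abs{x-\bar X}<R\}}.
$$
Since $\Psi\le F$ and $0\le F'\le1$, condition \eqref{eq:b-osl} holds with
$\lambda=0$. Moreover,
$$
\norm{\nabla b(t)}_{L^p}\le a\,\frac{\Psi(\rho)}{F(\rho)}
\norm{F'(\abs\cdot)}_{L^p(B(0,\rho))}.
$$
For $\rho\le1$ the right side is at most $C_0a$. For $\rho>1$, the ratio
$\Psi/F$ equals $\rho^{-d/p}$, $(1+\log\rho)^{-1/d}$ or $1$ in the three
cases, while the norm is at most $C_0$ times $\rho^{d/p}$,
$(1+\log\rho)^{1/d}$ or $1$. Thus $b\in\cB_p(K,C_0a)$. \qed

\begin{rem}
For an arbitrary comparison function $g$, the same construction with
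$b(t,x)=\beta\min\{\abs{x-\bar X}/R,1\}$ gives
$\abs{b(t,x)-b(t,x')}\le g(t,\abs{x-x'})$. Together with
Theorems~\ref{thm:uniq} and~\ref{thm:exist}, this yields a stochastic form
of Perron's theorem and its converse. For any fixed Lipschitz noise,
\eqref{eq:sde} is well posed for all drifts satisfying \eqref{eq:b-loc} and
\eqref{eq:b-mod} if and only if \eqref{eq:C} holds.
\end{rem}

\subsection{Necessity of \eqref{eq:D}}
We prove Theorem~\ref{thm:YW}(ii). We use Fan's minimax theorem \cite{Fan}
in the following form. Suppose a real function $\Phi(Q,k)$ is convex in $Q$
on a convex set, and concave and upper semicontinuous in $k$ on a compact
convex subset of a Hausdorff topological vector space. Then
$\inf_Q\max_k\Phi=\max_k\inf_Q\Phi$. The regularisation, Doob--Meyer and
representation theorems used below can be found in \cite[Chaps.~1, 3]{KS}.

\smallskip\noindent\emph{Step 1: duality.} Let
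$\tau_N=\inf\{t:\int_0^ta\,\d s\ge N\}\wedge T$ and
$g_N=\one_{\{t<\tau_N\}}g$. Define $J_N$ like $J$, with $g_N$ in place of
$g$. Let $\mathcal Q$ be the convex cone of adapted absolutely continuous
processes $Q\ge0$ with $Q(0)$ constant and $Q'$ bounded. Set
$$
v_N=\inf_{Q\in\mathcal Q}\Ex\bigl[J_N(Q)+(1-Q(T))_+\bigr].
$$
Suppose $v_N=0$ for all $N$. We have $J=J_N$ on $\{\tau_N=T\}$, and
$\Px(\tau_N=T)\to1$. By Markov's inequality, twice a near-minimiser for
large $N$ then satisfies \eqref{eq:D}. As \eqref{eq:D} fails, we can
therefore fix $N$ with $v_N>0$.

Let $\mathcal K$ be the set of pairs $(Y,\eta)$, where $Y$ is a
progressively measurable process, $\eta$ is an $\cF_T$-measurable random
variable, and both take values in $[0,1]$. This set is convex and weakly
compact in $L^2(\Omega\times(0,T))\times L^2(\Omega)$. Define
$$
\Phi(Q;Y,\eta)=\Ex\Bigl[\int_0^T\bigl(Qg_N(t,Y)+Q'Y\bigr)\d t
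+(1-Q(T))\eta\Bigr].
$$
This is affine in $Q$. It is concave in $(Y,\eta)$ because $g$ is concave
in $r$. It is norm continuous on $\mathcal K$ because
$\int_0^Tg_N(t,1)\,\d t\le N$, and hence it is weakly upper semicontinuous.
Maximising pointwise, first over finite sets of values of $Y$, we find
$$
\max_{\mathcal K}\Phi(Q;\cdot)=\Ex\bigl[J_N(Q)+(1-Q(T))_+\bigr].
$$
By Fan's theorem, there is $(Y,\eta)\in\mathcal K$ with
$\Phi(Q;Y,\eta)\ge v_N$ for all $Q\in\mathcal Q$. Taking $Q=0$ gives
$\Ex\eta>0$. Put $\beta=g_N(t,Y)$. Since $\mathcal Q$ is a cone,
\begin{equation}\label{eq:dual}
\Ex\Bigl[\int_0^T(Q\beta+Q'Y)\,\d t-Q(T)\eta\Bigr]\ge0
\qquad\text{for all }Q\in\mathcal Q.
\end{equation}
The choice $Q\equiv1$ shows that $\Ex\int_0^T\beta\,\d t>0$.

\smallskip\noindent\emph{Step 2: a non-zero subsolution.} The process
$S=Y-\int_0^\cdot\beta\,\d s$ is bounded. If $Q(T)=0$, integration by parts
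turns \eqref{eq:dual} into
\begin{equation}\label{eq:weak-super}
\Ex\int_0^TQ'S\,\d t\ge0.
\end{equation}
Let $\mathbb T$ be the set of $t\in(0,T)$ at which
$h^{-1}\int_t^{t+h}S\,\d s\to S(t)$ in $L^1(\Omega)$ as $h\downarrow0$. It
has full measure. Take $s<t$ in $\mathbb T$ and $E\in\cF_s$. In
\eqref{eq:weak-super}, let $Q$ be $\one_E$ times the trapezoid that rises
from $0$ to $1$ on $[s,s+h]$ and falls back to $0$ on $[t,t+h]$. Letting
$h\downarrow0$ gives $\Ex[\one_ES(t)]\le\Ex[\one_ES(s)]$. The function
equal to $1$ on $[0,t]$ and falling to $0$ on $[t,t+h]$ gives
$\Ex S(t)\le0$ in the same way.

Thus $S$ is a supermartingale indexed by $\mathbb T$. Its right limits
along a countable dense subset of $\mathbb T$ define a bounded c\`adl\`ag
supermartingale $\tilde S$, which we extend to $T$ by its left limit. We
have $\tilde S(t)=S(t)$ almost surely for every $t\in\mathbb T$ other than
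the countably many jumps of $\Ex S(\cdot)$. Since $Y\ge0$, we have
$\tilde S(0)\ge0$. Since also $\Ex\tilde S(0)\le0$, it follows that
$\tilde S(0)=0$.

By the Doob--Meyer decomposition, $\tilde S\le M$ for a martingale $M$ with
$M(0)=0$. The filtration is Brownian, so $M=\int\Sigma\,\d W$. The
continuous process
$$
U(t)=\int_0^t\beta\,\d s+\int_0^t\Sigma\,\d W
$$
satisfies $U\ge Y$ for a.e.~$(\omega,t)$. Hence $U\ge0$ and
\begin{equation}\label{eq:betaU}
0\le\beta\le g_N(t,U)=\one_{\{t<\tau_N\}}\min\{KU,\,aU^{1-1/p}\}.
\end{equation}
Because $\Ex\int_0^T\beta\,\d t>0$, the process $U$ is not
indistinguishable from $0$.

\smallskip\noindent\emph{Step 3: the coefficients.} For $0<\eps<1$, let
$\chi_\eps(r)=(r+\eps)\log(r+\eps)$. By \eqref{eq:betaU}, and since $p>1$,
we have $-\chi_\eps'(U)\beta\le C_p\,a\one_{\{t<\tau_N\}}$. Let
$\theta_R=\inf\{t:U(t)\ge R\}\wedge T$. The martingale $M$ is bounded up to
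time $\theta_R$, so It\^o's formula yields
$$
\frac12\,\Ex\int_0^{\theta_R}\frac{\abs\Sigma^2}{U+\eps}\,\d t
\le2\max_{[0,R]}\abs{\chi_\eps}+C_pN.
$$
The right side is bounded uniformly in $\eps$. Let $\eps\downarrow0$ and
then $R\to\infty$. We find that $\Sigma=0$ a.e.~on $\{U=0\}$, and that the
square of $\Lambda:=\one_{\{U>0\}}\abs\Sigma U^{-1/2}$ is integrable.

Put $\zeta(t,x)=\min\{(x-x_0)_+/U,1\}$ where $U>0$, and $\zeta=0$ where
$U=0$. Define $b=\beta\zeta$ and $\sigma=\Sigma\zeta$. Where $U>0$,
\eqref{eq:betaU} gives
$$
0\le\pd_xb\le\beta/U\le K,\qquad
\norm{\pd_xb}_{L^p}=\beta U^{1/p-1}\le a.
$$
Also $\abs b\le\beta$, so $b\in\cB_p(K,a)$. From $\min\{s,1\}\le\sqrt s$ we
get $\abs{\sigma(t,x)-\sigma(t,x')}\le\Lambda\abs{x-x'}^{1/2}$. Both $x_0$
and $x_0+U$ solve \eqref{eq:sde}. \qed

\subsection{The two criteria differ}
We prove Theorem~\ref{thm:gap}. The idea is to switch the noise on during
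successive short time intervals, and to switch it off after an unusually
large increment. That increment produces growth which the ODE in
\eqref{eq:C} does not see.

Let $t_j=2^{-j}$ and $H_j=(\frac34t_j,t_j]$. The variables
$\xi_j=\abs{H_j}^{-1/2}\int_{H_j}\d W$ are independent and standard normal.
We choose inductively levels $\nu_n$ and finite sets $I_n$ of consecutive
positive integers, with $j_n:=\min I_n>\max I_{n-1}$. Put
$S_n=\sum_{k<n}\sum_{i\in I_k}(\abs{\xi_i}+1)$. Choose first $\nu_n$, then
the cardinality $\abs{I_n}$, and then $j_n$, so large that
\begin{equation}\label{eq:choice}
\begin{gathered}
\Px(\nu_n-1-S_n<n)\le2^{-n},\qquad
\Px\Bigl(\max_{i\in I_n}\xi_i<\nu_n\Bigr)\le2^{-n},\\
\abs{I_n}\bigl(t_{j_n}/\varrho(t_{j_n})\bigr)^2\le2^{-n}.
\end{gathered}
\end{equation}
Call $j\in I_n$ \emph{active} if $\xi_i<\nu_n$ for all $i\in I_n$ with
$i>j$. Let $\phi=\abs{H_j}^{-1/2}$ on $H_j$ for active $j$, and $\phi=0$
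elsewhere. Larger indices correspond to earlier times, so $\phi$ is
predictable. It is bounded on $[s,1]$ for each $s>0$. Define
$$
G(s)=\exp\Bigl(\frac12\int_s^1\phi\,\d W-\frac14\int_s^1\phi^2\,\d t\Bigr),
\qquad z(t)=\int_0^t\frac{G(s)}{G(t)}\,\d s,\qquad Y=z^2.
$$

\smallskip\noindent\emph{The two solutions.} For fixed $s>0$, the process
$t\mapsto(G(s)/G(t))^2$ is an exponential martingale on $[s,1]$. Hence
$\int_0^1G\,\d s<\infty$ almost surely, $z$ is positive and adapted, and
$\Ex Y(t)\le t^2$ by Minkowski's inequality. Also $Y$ is a submartingale on
$(0,1]$, because $z(t)\ge z(s)G(s)/G(t)$ for $s<t$. Doob's inequality gives
$\Px(\sup_{(0,t_j]}Y>t_j)\le t_j$. So, almost surely,
\begin{equation}\label{eq:Ysmall}
\sup_{(0,t_j]}Y\le t_j\qquad\text{for all large $j$}.
\end{equation}
By It\^o's formula,
$\d z=(1-\frac18\phi^2z)\,\d t+\frac12\phi z\,\d W$ on $(0,1]$. With
$K:=2/z$, this gives
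\begin{equation}\label{eq:Y}
\d Y=KY\,\d t+\phi Y\,\d W.
\end{equation}

Set $b(t,x)=K\min\{x_+,Y\}$ and $\sigma(t,x)=\phi\min\{x_+,Y\}$. Then
$\abs b\le2z$, $0\le\pd_xb\le K$ and $\norm{\pd_xb}_{L^2}=2$, so
$b\in\cB_2(K,2)$. Both $\varrho(r)$ and $r/\varrho(r)$ are non-decreasing,
so $\sigma$ has the modulus in \eqref{eq:sigma} with
$\Lambda=\phi Y/\varrho(Y)$. We have $\int_{H_j}\phi^2\,\d t\le1$. Hence
\eqref{eq:Ysmall} and the last inequality in \eqref{eq:choice} show that
$\Lambda^2$ is integrable, and so is $(\phi Y)^2$. Thus \eqref{eq:Y} holds
on $[0,1]$ with $Y(0)=0$, and both $0$ and $Y$ solve \eqref{eq:sde}.

\smallskip\noindent\emph{Verification of \eqref{eq:C}.} Since
$K(t)=2G(t)/\int_0^tG\,\d s$,
$$
t\,\Gamma(t)^{1/2}=\frac{\int_0^1G\,\d s}{t^{-1}\int_0^tG\,\d s}.
$$
By \eqref{eq:choice} and the Borel--Cantelli lemma, almost surely the
following holds for all large $n$: we have $\nu_n-1-S_n\ge n$, and there is
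a largest $j\in I_n$ with $\xi_j\ge\nu_n$. This $j$ is active, and the
smaller elements of $I_n$ are not. Each active index $i$ contributes
$\frac12\xi_i-\frac14$ to $\log G$. So, for
$s\in[\frac12t_j,\frac34t_j]$,
$$
\log G(s)\ge\tfrac12(\nu_n-1-S_n)\ge\tfrac n2.
$$
It follows that $t_j\Gamma(t_j)^{1/2}\le4e^{-n/2}\int_0^1G\,\d s$.
Therefore $\liminf_{t\downarrow0}t^2\Gamma(t)=0$ almost surely. Since
$A(t)=2t$, Proposition~\ref{prop:explicit}(i) gives \eqref{eq:C}. \qed

\end{document}
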